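\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Baryogenesis from a Lepton Flavour Asymmetry\\ without Yukawa Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the latent heat of a first-order electroweak transition
converts a lepton flavour asymmetry with $B-L=0$ into baryon number. We solve the
transport equations for a slow wall in closed form, including hypercharge
screening. The conversion factor reaches about $0.02\,\eps$, where $\eps$ is the
ratio of latent heat to enthalpy. The lepton Yukawa coupling sets the wall velocity
at which this value is reached, but does not suppress it. For $\eps=0.02$ the
result exceeds the Standard Model freeze-out value by two orders of magnitude for a
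$\tau$ asymmetry, and by four for a muon asymmetry.
\end{abstract}

\section*{Introduction}

Sphalerons conserve each of the three charges $L_i-B/3$. A plasma with $B-L=0$ can
therefore reach the electroweak epoch with non-zero densities $\rho_i$ of these
charges, subject to $\sum_i\rho_i=0$. Any effect which distinguishes the
generations may then turn part of the asymmetry into baryon number,
\beq
\frac{\rho_B}{s}=C_\tau\,\frac{\rho_\tau}{s}+C_\mu\,\frac{\rho_\mu}{s}\;.
\eeq
The conversion factors $C_i$ can be enhanced by new interactions which violate
lepton number \cite{campbell}, or by sleptons \cite{dreiner}. We ask how large they
can be when the leptons have only their Standard Model interactions.

The established mechanism is the equilibrium mass effect of Kuzmin, Rubakov and
Shaposhnikov \cite{krs}, refined in refs.~\cite{ks,ls} and used in
leptoflavorgenesis \cite{msy}. Its most precise determination is that of Benso et
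al.\ \cite{benso}. They follow sphaleron freeze-out through the crossover and find
$C_i=-0.0279(19)\,y_i^2$, where $y_i$ is the Yukawa coupling. Thus
\beq
|C_\tau|\approx 2.9\cdot10^{-6}\;,\qquad |C_\mu|\approx 1.0\cdot10^{-8}\;.
\label{eq:known}
\eeq
Abel and Benson \cite{ab} proposed that a first-order transition could avoid the
factor $y_\tau^2$, through total reflection of $\tau$-leptons from the bubble
walls. They obtained $C_\tau\approx2\cdot10^{-6}$ at a wall velocity $u=0.1$, which
is no larger than (\ref{eq:known}).

We keep their setting, a strongly first-order transition with no CP violation in
the wall, and identify a much larger effect. The plasma expands as it crosses the
wall, because latent heat is released there. This dilutes the asymmetry of every
lepton species, and diffusion carries the deficit into the symmetric phase.
Right-handed leptons diffuse further than left-handed ones, so the two chiralities
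are driven out of chemical equilibrium ahead of the wall.

Up to this point all flavours behave alike, and the sphalerons feel no bias. The
Yukawa interactions, however, restore chiral equilibrium at very different rates
for the three flavours. They leave a net left-handed lepton number, which the
sphalerons convert into baryons. The Yukawa coupling enters only through its rate
multiplied by the time a lepton spends ahead of the wall, and for slow walls this
product is of order one.

The ingredients are familiar from other problems. A diffusion layer of conserved
charge at a moving phase boundary was studied for the quark--hadron transition by
Kurki-Suonio \cite{kurki}. Lepton transport ahead of an electroweak wall, with
unequal diffusion constants, is due to Joyce, Prokopec and Turok \cite{jpt}; see
also refs.~\cite{chung,dpv}. Screening was added to the diffusion equations by
Cline and Kainulainen \cite{ck}, and matching exponential modes across a wall is a
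standard method of solution \cite{fuchs}. These electroweak calculations, like the
recent mechanism of ref.~\cite{azzola}, take their source from CP violation at the
wall. To our knowledge the hydrodynamic source used here, and the conversion factor
which follows from it, are new.

We start from the continuity equations in the wall frame, in which the fluid moves
towards positive $z$ and the symmetric phase lies at $z<0$:
\beq
\frac{dj}{dz}=-\sum_r\Gamma_r\,\nu_r\,(\nu_r\cdot x)\;.
\label{eq:cont}
\eeq
Here $x$ is the vector of chemical potentials divided by $T$, and $j$ is the vector
of net particle fluxes in units of $T^3/6$. Reaction $r$ has rate $\Gamma_r$ and
changes the particle numbers by $\nu_r$. To first order in the dilution $\eps$ we
shall find
\beq
C=\eps\,F\;,
\label{eq:master}
\eeq
where $F$ is determined by a $2\times2$ response matrix $g$ of the plasma. The next
three sections compute $\eps$, $g$ and $F$. We work to linear order in the
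asymmetries and to leading order in $u$ at fixed $\Gamma_rD/u^2$, where $D$ is a
diffusion constant.

\section*{Dilution at the Wall ($\eps$)}

Let the fluid enter the wall with speed $u$ and leave with speed $\bar u$. A bar
will always refer to the broken phase. Energy--momentum conservation makes
$w\gamma^2u$ and $p+w\gamma^2u^2$ continuous, where $w$ is the enthalpy density
\cite{ikkl}. For a slow deflagration both phases are at the critical temperature up
to corrections of order $u$, and $w-\bar w$ is the latent heat ${\cal L}$. Hence
\beq
r\equiv\frac{\bar u}{u}=\frac{1}{1-\eps}\;,\qquad \eps=\frac{\cal L}{w}>0\;.
\label{eq:eps}
\eeq
To the same order the entropy flux $su=wu/T$ is continuous.

As an illustration, take the potential
$V=c(T^2-T_0^2)\phi^2-ET\phi^3+\lambda_\phi\phi^4/4$ with $4cT_0^2=M_H^2$. It has
${\cal L}=M_H^2v_c^2/2$, where $v_c$ is the condensate at the transition. With
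$w=46.8\,T^4$ and $M_H=125$ GeV,
\beq
\eps\approx0.017\left(\frac{v_c}{T}\right)^2
\left(\frac{100\mbox{ GeV}}{T}\right)^2 .
\eeq
Sphalerons are switched off inside the bubble when $v_c\gtrsim T$, so we use
$\eps=0.02$ as a reference value.

Far ahead of the wall the plasma is in chemical equilibrium. We drop the $O(y_i^2)$
corrections to the susceptibilities, which give an additive contribution of the
order of (\ref{eq:known}). The equilibrium state $x_0$ then has
\beq
x_{\ell_i}=x_{e_i}=\xi_i\;,\qquad \rho_i=3\,\xi_i\,\frac{T^3}{6}\;,\qquad
\sum_i\xi_i=0\;,
\label{eq:x0}
\eeq
where $\ell_i$ and $e_i$ are the doublets and singlets. All its other components
vanish.

At the wall $j$ and $x$ are continuous. The first condition expresses particle
conservation. The second is exact for phases coexisting at rest. For a moving wall,
the departure from local equilibrium within a mean free path of the wall is linear
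in the velocity step and in the diffusive currents. It produces a step in $x$ of
order $\eps u\,x_0$, which is smaller by a factor $u$ than the perturbation we now
find.

With the slow reactions switched off, a lepton species with diffusion constant $D$
has a constant flux. This is proportional to $ux-D\,dx/dz$ ahead of the wall and to
$\bar ux$ behind it, so
\beq
x=\xi\,(1-\eps\,e^{uz/D})\quad(z<0)\;,\qquad x=\xi\,(1-\eps)\quad(z>0)\;.
\label{eq:layer}
\eeq
The depth of this layer is independent of $u$ and of the lepton mass.

We should compare this source with reflection. Consider a wall at rest in the state
(\ref{eq:x0}). Every $\tau$ mode incident from either side has occupation number
$n_F(\omega-\xi_\tau T)$. Scattering is unitary and conserves $\omega$, so every
outgoing mode has the same occupation number. The reflected flux is therefore
cancelled exactly by a deficit in the transmitted flux.

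The hypercharge flux of ref.~\cite{ab}, of magnitude $3\cdot10^{-5}\rho_\tau$,
remains non-zero as $u\to0$ because the transmitted term was omitted there. What
survives the cancellation carries a further power of $u$. It is negligible beside
the flux $\eps u\rho_\tau$ which drives (\ref{eq:layer}), and we drop it.

\section*{Response of the Screened Plasma ($g$)}

We take the gauge interactions, the strong sphalerons, and the top and bottom
Yukawa interactions to be in equilibrium. These conditions are solved by giving all
quark doublets the potential $x_q$, the Higgs doublet the potential $x_h$, and the
quark singlets
\beq
x_{t,b}=x_q\pm x_h\;,\qquad x_{u,d}=x_{c,s}=x_q\pm x_I\;.
\eeq
The remaining combinations are differences between quark generations, and are not
sourced. A Weyl fermion has susceptibility $1$ and a complex scalar $2$, in units
of $T^2/6$. The quadratic forms $\sum_a k_ax_a^2$ and $\sum_a k_aD_ax_a^2$ stay
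diagonal in the new variables, with the following susceptibilities, hypercharges
and diffusion constants:
\beq
\begin{array}{c|ccccc}
 a   & \ell_i & e_i & q & h & I\\ \hline
 k_a & 2 & 1 & 36 & 10 & 12\\
 Y_a & -1/2 & -1 & 1/6 & 1/2 & 1/2\\
 D_a & D_L & D_R & D_q & (2D_H+3D_q)/5 & D_q
\end{array}
\label{eq:species}
\eeq
We use the same entries in both phases.

For the moment we neglect the muon and electron Yukawa couplings. The slow
reactions are then the $\tau$ Yukawa interaction and the weak sphaleron,
\beq
\nu_\tau\cdot x=x_{\ell_\tau}-x_{e_\tau}-x_h\;,\qquad
\nu_B\cdot x=9x_q+\sum_ix_{\ell_i}\;.
\eeq
Both vectors are orthogonal to $Y$ and to $x_0$. We collect them as the columns of
a matrix $\nu$. Their rates are $\Gamma_\tau$ and $\Gamma_B$ ahead of the wall, and
$\bar\Gamma_\tau$ and zero behind it.

{}From now on we measure $z$ in units of $D_L/u$, divide $j$ by $u$, and define
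\beq
d_a=\frac{D_a}{D_L}\;,\qquad A_r=\frac{\Gamma_rD_L}{u^2}\;,\qquad
A={\rm diag}(A_\tau,A_B)\;.
\eeq
The Debye length is far shorter than $D_L/u$, so the hypercharge density and
current both vanish. The gauge field enforces this by shifting $x$ and its gradient
along $Y$. The effect is to replace each matrix $M={\rm diag}(k_a)$ or
${\rm diag}(k_ad_a)$ by $M-MYY^TM/(Y\cdot MY)$. We call the results $K$ and
$\Sigma$ respectively. Both annihilate $Y$, and both are positive definite on the
space of vectors $x$ modulo $Y$, whose dimension we denote by $n$. The transport
problem is
\beq
\begin{array}{lll}
j=Kx-\Sigma x'\;,& j'=-\nu A\nu^Tx & (z<0)\;,\\[3pt]
j=rKx-\Sigma x'\;,\quad& j'=-\bar A_\tau\,\nu_\tau(\nu_\tau\cdot x)\quad & (z>0)\;,
\end{array}
\label{eq:system}
\eeq
with $x$ and $j$ continuous, $x$ bounded, and $x\to x_0$ as $z\to-\infty$.

Its solution will involve only
\beq
G(\lambda)=(K+\lambda\Sigma)^{-1}\;,\qquad g(\lambda)=\nu^TG(\lambda)\,\nu\;,
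\qquad\lambda\ge0\;.
\eeq
To find $\psi=G\nu_r$, choose the representative with $\sum_a k_aY_a\psi_a=0$. It
obeys $k_a[(1+\lambda d_a)\psi_a+\lambda d_a{\cal E}Y_a]=\nu_{ra}$, where
${\cal E}$ represents the hyperelectric field. With $f_a=1/(1+\lambda d_a)$ this
gives
\beq
\psi_a=\frac{f_a\nu_{ra}}{k_a}-{\cal E}\,(1-f_a)Y_a\;.
\eeq
Neutrality fixes ${\cal E}=\eta_r/N$, where $\eta_r=\sum_a\nu_{ra}Y_af_a$ and
$N=\sum_ak_aY_a^2(1-f_a)$. Contracting with $\nu_\tau$ and $\nu_B$, which are
orthogonal to $Y$, we obtain
\begin{align}
g_{\tau\tau}&=\tfrac12f_L+f_R+\tfrac1{10}f_h+\eta_\tau^2/N\;,
&\eta_\tau&=f_R-\tfrac12(f_L+f_h)\;,\nonumber\\
g_{\tau B}&=\tfrac12f_L+\eta_\tau\eta_B/N\;,
&\eta_B&=\tfrac32(f_q-f_L)\;,\label{eq:g}\\
g_{BB}&=\tfrac32f_L+\tfrac94f_q+\eta_B^2/N\;,
&N&=11-\tfrac32f_L-3f_R-4f_q-\tfrac52f_h\;.\nonumber
\end{align}
At $\lambda=0$ the three entries are $8/5$, $1/2$ and $15/4$. The last is the usual
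coefficient in the baryon relaxation rate \cite{dpv}.

We need two further identities. The first is the resolvent identity
\beq
(\lambda-\lambda')\,G(\lambda)\,\Sigma\,G(\lambda')=G(\lambda')-G(\lambda)\;.
\label{eq:res}
\eeq
For the second, note that a vector whose flavour sum vanishes is not screened, so
$(GKx_0)_a=f_ax_{0a}$. Since $\lambda G\Sigma=1-GK$ and $\nu^Tx_0=0$,
\beq
\lambda\,\nu^TG(\lambda)\,\Sigma\,x_0=-\xi_\tau\,\delta(\lambda)\,\hat\tau\;,
\qquad \delta=f_L-f_R\;,\qquad \hat\tau=(1,0)^T\;.
\label{eq:source}
\eeq

\section*{Conversion Efficiency ($F$)}

Write $y=x-x_0$. Ahead of the wall $j'$ lies in the span of $\nu_\tau$ and $\nu_B$,
so $j=Kx_0+\nu J(z)$ for a two-component vector $J$ which vanishes at $-\infty$.
The baryon flux entering the bubble is $3J_B(0)$, and it is conserved thereafter.
The incident flux of $\tau$ number is $3\xi_\tau$. Since the entropy flux is
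continuous,
\beq
C_\tau=J_B(0)/\xi_\tau\;.
\label{eq:CJ}
\eeq

For $z<0$, eq.~(\ref{eq:system}) reads
\beq
\begin{pmatrix}\Sigma&0\\0&A^{-1}\end{pmatrix}
\begin{pmatrix}y\\J\end{pmatrix}'=
\begin{pmatrix}K&-\nu\\-\nu^T&0\end{pmatrix}
\begin{pmatrix}y\\J\end{pmatrix}.
\label{eq:first}
\eeq
Both matrices are symmetric and the left one is positive definite. The exponential
modes are therefore complete, have real exponents, and are orthogonal with respect
to the left matrix. The right matrix has $n$ positive and two negative eigenvalues,
because $K>0$ and its Schur complement is $-g(0)<0$. Hence exactly two modes grow
as $z\to-\infty$. They are
$(G(\lambda_\alpha)\nu c_\alpha,\,c_\alpha)\,e^{-\lambda_\alpha z}$, where
\beq
A\,g(\lambda_\alpha)\,c_\alpha=\lambda_\alpha c_\alpha\;,\qquad
0<\lambda_1\le\lambda_2\;.
\label{eq:roots}
\eeq
Each eigenvalue of $Ag(\lambda)$ is positive and decreasing in $\lambda$, and so
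supplies one root. A solution decays at $-\infty$ if and only if it is orthogonal
to these two modes. By (\ref{eq:roots}) this means
\beq
c_\alpha^T\left[\,g(\lambda_\alpha)J(0)
+\lambda_\alpha\,\nu^TG(\lambda_\alpha)\,\Sigma\,y(0)\right]=0\;,\qquad\alpha=1,2\;.
\label{eq:orth}
\eeq

For $z>0$ the same argument applies with one reaction and a constant term in $j$.
The general bounded solution is
\beq
y=y_\infty+\beta\,G(\lambda_0)\nu_\tau\,e^{-r\lambda_0z}\;,\qquad
r^2\lambda_0=\bar A_\tau\,g_{\tau\tau}(\lambda_0)\;,
\label{eq:down}
\eeq
with $\nu_\tau\cdot y_\infty=0$. Its flux at the wall is
$r(Kx_0+Ky_\infty+\beta\nu_\tau)$. Equating this to $Kx_0+\nu J(0)$ gives
\beq
y_\infty=-\eps x_0+G(0)\,\nu\left[J(0)/r-\beta\hat\tau\right].
\eeq
The condition $\nu_\tau\cdot y_\infty=0$ makes the square bracket a multiple $Xm$
of the vector
\beq
m=\begin{pmatrix}-g_{\tau B}(0)/g_{\tau\tau}(0)\\1\end{pmatrix},\qquad
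g(0)\,m=\begin{pmatrix}0\\ \Delta\end{pmatrix},\qquad\Delta=\frac{115}{32}\;.
\label{eq:m}
\eeq
The data at the wall thus depend on two numbers, $X$ and $\beta$:
\beq
J(0)=r\,(Xm+\beta\hat\tau)\;,\qquad
y(0)=-\eps x_0+X\,G(0)\nu m+\beta\,G(\lambda_0)\nu_\tau\;.
\eeq
Substituting in (\ref{eq:orth}), and using (\ref{eq:res}), (\ref{eq:source}) and
$r-1=r\eps$, we find
\beq
p_\alpha X+b_\alpha\beta=-\eps\,\xi_\tau\,\sigma_\alpha\;,
\label{eq:two}
\eeq
where
\begin{align}
p_\alpha&=c_\alpha^T\left[g(0)+r\eps\,g(\lambda_\alpha)\right]m\;,\qquad
\sigma_\alpha=\delta(\lambda_\alpha)\;c_\alpha^T\hat\tau\;,\nonumber\\
b_\alpha&=c_\alpha^T\left[
\frac{\lambda_\alpha\,g(\lambda_0)-\lambda_0\,g(\lambda_\alpha)}
{\lambda_\alpha-\lambda_0}+r\eps\,g(\lambda_\alpha)\right]\hat\tau\;.
\label{eq:coef}
\end{align}
The quotient is understood as a limit if $\lambda_\alpha=\lambda_0$.

The system (\ref{eq:two}) is never singular. A null vector would give a non-zero
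solution of (\ref{eq:system}) with $x_0=0$. Multiplying the equation for $j'$ by
$y$ and integrating by parts over the whole line, we would have
\beq
\frac r2\,y_\infty\!\cdot Ky_\infty+\frac{r-1}2\,y(0)\cdot Ky(0)
+\int\! dz\,\Big[y'\!\cdot\Sigma y'
+\sum_{i=\tau,B}A_i(z)\,(\nu_i\cdot y)^2\Big]=0\;.
\eeq
Every term is non-negative since $r\ge1$. Hence $y'=0$, and so $y=0$.

The transport problem therefore has exactly one solution, and (\ref{eq:CJ}) gives
\beq
C_\tau=\frac{\eps}{1-\eps}\;
\frac{\sigma_1b_2-\sigma_2b_1}{p_2b_1-p_1b_2}\;.
\label{eq:exact}
\eeq
This solves (\ref{eq:system}) for all positive rates and diffusion constants. It
vanishes if $\eps=0$ or if $D_L=D_R$. To first order in $\eps$, with
$c_1=(1,t_1)^T$, $c_2=(t_2,1)^T$ and $\delta_\alpha=\delta(\lambda_\alpha)$, it
takes the form (\ref{eq:master}) with
\beq
F=\frac{\delta_1b_2-t_2\,\delta_2\,b_1}{\Delta\,(b_1-t_1b_2)}\;.
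\label{eq:F}
\eeq

\bigskip\noindent
For small $A$ the result can be checked by treating the reactions as perturbations.
The layer (\ref{eq:layer}) has $\nu_B\cdot y=0$ and
$\nu_\tau\cdot y=\eps\xi_\tau(e^{z/d_R}-e^z)$, so that
\beq
J_\tau(z)=-A_\tau\,\eps\,\xi_\tau\,(d_R\,e^{z/d_R}-e^z)\;.
\eeq
The correction $y_1$ obeys $Ky_1-\Sigma y_1'=\nu_\tau J_\tau$, with
$y_1(0)=G(0)\nu_\tau J_\tau(0)$ at lowest order. Integrating over $z<0$,
\beq
\int\! dz\;\nu_B\cdot y_1=g_{\tau B}(0)\int\! dz\,J_\tau
-\dot g_{\tau B}(0)\,J_\tau(0)\;,
\eeq
where the dot denotes $d/d\lambda$. Multiplication by $-A_B$ gives $J_B(0)$, and
hence
\beq
F\simeq A_\tau A_B\,(d_R-1)\left[\tfrac12(d_R+1)-\dot g_{\tau B}(0)\right].
\label{eq:fast}
\eeq
Expanding (\ref{eq:F}) with $\lambda_1\lambda_2\simeq A_\tau A_B\det g(0)$ gives
the same expression. In this regime $F\propto y_\tau^2/u^4$.

The Yukawa suppression disappears for slower walls. To see this, send $y_\tau\to0$
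with $u\propto y_\tau$, so that $A_\tau$ and $\bar A_\tau$ are fixed and
$A_B\to\infty$. Then $\lambda_2\to\infty$, $t_2\to0$, $\delta_2\to0$ and
$b_2\to g_{\tau B}(\lambda_0)$, which leaves
\beq
F\to\frac{\delta_1\,g_{\tau B}(\lambda_0)}
{\Delta\,[\,b_1-t_1\,g_{\tau B}(\lambda_0)]}\;.
\label{eq:limit}
\eeq
Here $t_1=-g_{\tau B}/g_{BB}$ and
$\lambda_1=A_\tau(g_{\tau\tau}+t_1g_{\tau B})$, with $g$ evaluated at $\lambda_1$.
The limit is a non-trivial function of $A_\tau$ and $\bar A_\tau$, with no other
dependence on the rates. A smaller Yukawa coupling thus gives the same efficiency
at a proportionally smaller velocity.

The muon realises this limit. Take $\xi_\tau=0$, $\xi_e=-\xi_\mu$ and
$u^2\ll\Gamma_\tau D_L$, so that the $\tau$ Yukawa interaction is among the fast
reactions. Restricting $x$ to $\nu_\tau\cdot x=0$ replaces $G$ by
$G-G\nu_\tau\nu_\tau^TG/g_{\tau\tau}$. The derivation above then holds with $\mu$
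in place of $\tau$, and with the response matrix
\beq
\tilde g_{ik}=g_{ik}-\frac{g_{i\tau}\,g_{\tau k}}{g_{\tau\tau}}\;,\qquad
i,k\in\{\mu,B\}\;.
\label{eq:mu}
\eeq
The entries needed are $g_{\mu\mu}=g_{\tau\tau}$, $g_{\mu B}=g_{\tau B}$ and
$g_{\mu\tau}=f_h/10+\eta_\tau^2/N$. They give $\Delta=235/68$.

\bigskip\noindent
For numerical values we use the customary diffusion constants \cite{jpt,dpv},
\beq
D_L=D_H=100/T\;,\qquad D_R=380/T\;,\qquad D_q=6/T\;.
\eeq
In our normalisation $\Gamma_B=3\Gamma_{\rm CS}/T^3$, where the Chern--Simons
diffusion rate is $\Gamma_{\rm CS}\approx6.2\cdot10^{-7}\,T^4$ \cite{annala}. The
leading-order Yukawa rate of ref.~\cite{bs} corresponds to
$\Gamma_i\approx10^{-2}y_i^2T$. We adopt the rounded values
\beq
\Gamma_B=2\cdot10^{-6}\,T\;,\qquad\Gamma_\tau=10^{-6}\,T\;,\qquad
\Gamma_\mu=3.5\cdot10^{-9}\,T\;.
\eeq
Then $\dot g_{\tau B}(0)=-0.805$, and (\ref{eq:fast}) becomes
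$F\simeq1.8\cdot10^{-7}/u^4$.

Table~1 evaluates (\ref{eq:F}), with the intermediate quantities listed so that
each step can be checked by substitution. The chirality-flipping rate in the broken
phase is less well known than the other inputs, so we also vary it between zero and
ten times its symmetric-phase value. This changes $F$ by at most a factor of two.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc|c}
 & \multicolumn{4}{c|}{$\tau$} & $\mu$\\
$u$ & 0.1 & 0.05 & 0.02 & 0.01 & 0.001\\ \hline
$A_\tau$ or $A_\mu$ & 0.01 & 0.04 & 0.25 & 1 & 0.35\\
$A_B$ & 0.02 & 0.08 & 0.5 & 2 & 200\\
$\lambda_0$ & 0.01546 & 0.0568 & 0.261 & 0.693 & 0.330\\
$\lambda_1$ & 0.01469 & 0.0543 & 0.253 & 0.681 & 0.324\\
$\lambda_2$ & 0.0736 & 0.276 & 1.412 & 4.38 & 81\\
$-t_1$ & 0.163 & 0.153 & 0.120 & 0.084 & 0.085\\
$t_2$ & 0.0746 & 0.0585 & 0.0286 & 0.0153 & $2\cdot10^{-5}$\\
$\delta_1$ & 0.0384 & 0.1195 & 0.288 & 0.316 & 0.307\\
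$\delta_2$ & 0.150 & 0.296 & 0.257 & 0.129 & 0.009\\
$b_1$ & 1.516 & 1.500 & 1.328 & 1.028 & 1.269\\
$b_2$ & 0.617 & 0.577 & 0.429 & 0.275 & 0.277\\ \hline
$10^3F$ & {\bf 1.2} & {\bf 7.5} & {\bf 23.0} & {\bf 22.5} & {\bf 19.0}\\ \hline
$10^3F$ for $\bar\Gamma=0$ & 1.2 & 7.7 & 25 & 28 & 26\\
$10^3F$ for $\bar\Gamma=10\,\Gamma$ & 1.1 & 6.8 & 17 & 15 & 9.7
\end{tabular}
\caption{The efficiency (\ref{eq:F}). Except in the last two rows, the
chirality-flipping rate is the same in both phases.}
\end{table}

\section*{Discussion}

Combining (\ref{eq:master}) with Table~1, we obtain
\beq
\frac{\rho_B}{s}\approx\left(\frac{\eps}{0.02}\right)\times
\left\{\begin{array}{ll}
2.3\cdot10^{-5}\;\rho_\tau/s\;, & u=0.1\;,\\[2pt]
4.5\cdot10^{-4}\;\rho_\tau/s\;, & u=0.01\mbox{--}0.02\;,\\[2pt]
3.8\cdot10^{-4}\;\rho_\mu/s\;, & u=0.001,\ \rho_\tau=0\;.
\end{array}\right.
\label{eq:final}
\eeq
The baryon number has the sign of the lepton asymmetry, opposite to that of the
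mass effect. The first line is ten times the result of ref.~\cite{ab} at the same
velocity. The second and third exceed the freeze-out values (\ref{eq:known}) by
factors of about $150$ and $4\cdot10^4$.

In the last two cases the observed $\rho_B/s=8.7\cdot10^{-11}$ requires only
\beq
\frac{\rho_{\tau,\mu}}{s}\approx2\cdot10^{-7}\left(\frac{0.02}{\eps}\right).
\eeq
This should be compared with $\rho_\tau/s\sim5\cdot10^{-5}$ in ref.~\cite{ab}, and
with $|\rho_\tau|/s\approx3\cdot10^{-5}$ or $|\rho_\mu|/s\approx9\cdot10^{-3}$ for
the mass effect.

The gain matters most for the muon. Flavour asymmetries with
$|\xi|\gtrsim9\cdot10^{-3}$ at temperatures above $10^6$ GeV are excluded, because
they trigger a chiral plasma instability which leads to too many baryons
\cite{cpi}. The muon mass effect needs $|\xi_\mu|$ close to one, in conflict with
this bound. Our mechanism needs $\xi_\mu\approx2\cdot10^{-5}$. Conversely, if the
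electroweak walls were slow, (\ref{eq:final}) bounds the primordial asymmetries,
barring cancellations.

The formula of ref.~\cite{ab} grows as $1/u^3$, and would overtake ours if
extrapolated to $u\lesssim0.02$. That growth comes from the flux which we showed to
cancel. Our result has no such divergence. As $u\to0$ at fixed rates, all three
roots grow as $1/u$, while $\delta_\alpha$ and $b_\alpha$ fall as $u$. The
$t_\alpha$ tend to constants of opposite sign, so the two terms in the denominator
of (\ref{eq:F}) do not cancel. Hence $F=O(u)$, as one expects for a wall
approaching equilibrium.

The mechanism does need slow walls. By (\ref{eq:fast}), it falls below the mass
effect for $u\gtrsim0.2$ when $\eps=0.02$. Isolated bubbles in the singlet
extension of the Standard Model have velocities down to about $0.1$
\cite{friedlander}. When the latent heat reheats the plasma towards the critical
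temperature, the walls slow further, and velocities from $10^{-2}$ to below
$10^{-3}$ have been found \cite{heckler,megevand}. In a given model $F$ should be
averaged over the volume swept out at each velocity. We have treated $u$ and $\eps$
as parameters, and have not constructed a scalar sector.

\bigskip\noindent
In conclusion, conversion of a flavour asymmetry at $B-L=0$ need not cost a power
of the lepton Yukawa coupling. The latent heat supplies the departure from
equilibrium, and the Yukawa interactions are needed only to tell the flavours
apart. Eq.~(\ref{eq:exact}) is an exact consequence of the transport equations
(\ref{eq:system}). Those equations rest on the following assumptions:
\begin{itemize}
\item the wall is a steady, planar, non-relativistic deflagration, with sphalerons
switched off behind it;
\item transport is diffusive, with corrections controlled by $u$ and
$(\Gamma_rD_a)^{1/2}$;
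\item the lepton susceptibilities are those of an ideal gas, their loop-induced
change across the wall being small compared with $\eps$;
\item the entries of (\ref{eq:species}) hold in both phases, and any new scalars
are gauge singlets.
\end{itemize}
The last assumption ignores the effect of the top mass and the condensate on the
quark and Higgs entries. These enter the response $g$ but not the source
(\ref{eq:source}). Together with the uncertainty in the diffusion constants, this
limits the accuracy of the coefficients in (\ref{eq:final}), but it does not affect
the scaling shown in (\ref{eq:limit}).

\end{document}
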